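\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{frontmatter}
\title{Concurrence threshold to avoid entanglement sudden death of an arbitrary two qubit state with one local gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two dipole coupled qubits that decay into a common vacuum, and ask how much entanglement guarantees that one local gate can avoid entanglement sudden death (ESD). No assumption is made on the form of the state. Let $\gamma$ be the ratio of collective to individual damping. For $|\gamma|\ge 3/4$ we find the concurrence threshold exactly. It does not depend on the dipole coupling, and Werner states attain it. At an atomic separation of $\lambda/6$, where switching schemes were known for a few X states, every state with concurrence above about $0.0076$ can be saved. For independent atoms the exact threshold is $(3\sqrt5-5)/4$, and for all $\gamma$ it is of order $(1-|\gamma|)^2$. As $|\gamma|\to1$ it behaves as $(1-|\gamma|)^2/6$, and no Hamiltonian control, local or nonlocal, can lower this leading term.
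\end{abstract}
\end{frontmatter}

\section{Introduction}
Entanglement is the resource behind many quantum information protocols, and spontaneous emission can remove all of it in a finite time. This effect, entanglement sudden death (ESD), was predicted for independently decaying atoms \cite{YE04} and has been observed \cite{Almeida}; a recent account is \cite{HX}. Atoms that share a reservoir show dark periods followed by revivals \cite{FT06,NMP,QH}.

A local unitary operation leaves the entanglement unchanged, but it can change the later evolution. For independent reservoirs this was shown for Werner and other X states \cite{Jamroz,YE07}. In particular, Jamr\'oz found that the singlet Werner state escapes ESD when its concurrence is at least $(3\sqrt5-5)/4$. Gates applied during the decay were introduced in \cite{RAA}, and were extended to optical and multiqubit settings in \cite{Singh,Abhignan}. Huang and Zhu gave a test for ESD of a given state \cite{HZ}, which Ali, Alber and Rau applied to X states and to gates that preserve the X form \cite{AAR}. The most robust initial states under local noise are also known \cite{FFK}.

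For a common vacuum, the closest work is that of Namitha and Satyanarayana \cite{NS}. At one atomic separation, they obtained time windows in which Pauli gates avoid ESD for Bell states, for Werner states of one purity and for two further X states.

These switching schemes treat particular families of states. Here we treat all two qubit states and all local gates. We determine the amount of entanglement above which a single gate always avoids ESD, and we construct the gate. We also bound what any Hamiltonian control can achieve.

\subsection{Two atom model}
Two identical atoms have emission rate $\Gamma$, collective damping $\Gamma_{12}$ and dipole coupling $\Omega_{12}$. We set $\Gamma=1$ and write $\gamma=\Gamma_{12}$, $\Omega=\Omega_{12}$. Conjugation by $\sigma_z\otimes I$ reverses the signs of $\gamma$ and $\Omega$, so we take $0\le\gamma\le1$ and put $\delta=1-\gamma$.

The Dicke basis is $\ket e=\ket{e_1e_2}$, $\ket s,\ket a=(\ket{e_1g_2}\pm\ket{g_1e_2})/\sqrt2$, $\ket g=\ket{g_1g_2}$. In this basis the Lehmberg--Agarwal master equation \cite{Lehmberg,FT02} is
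\begin{equation}\label{ME}
\dot\rho=-i[H,\rho]+\sum_{J=J_s,J_a}\Big(J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}\Big),
\end{equation}
where $H={\rm diag}(\omega_0,\Omega,-\Omega,-\omega_0)$ and $J_{s,a}=\sqrt{(1\pm\gamma)/2}\,(S_1^-\pm S_2^-)$, that is,
\[
J_s=\sqrt{1+\gamma}\,(\ket s\bra e+\ket g\bra s),\qquad
J_a=\sqrt{\delta}\,(\ket g\bra a-\ket a\bra e).
\]
We denote the evolution by $\Lambda_t$. For any state, the Dicke populations $e,s,a,g$ obey the closed equations
\begin{equation}\label{pop}
\dot e=-2e,\quad \dot s=(1+\gamma)(e-s),\quad \dot a=\delta(e-a),\quad \dot g=(1+\gamma)s+\delta a .
\end{equation}
With $u=\exp(-t)$, $P=u^{1+\gamma}$ and $Q=u^{1-\gamma}$, the solution for $\gamma<1$ is
\begin{equation}\label{sol}
\begin{gathered}
e(t)=u^2e(0),\quad s(t)=Ps(0)+Se(0),\quad a(t)=Qa(0)+Ae(0),\\
S=\frac{1+\gamma}{\delta}(P-u^2),\qquad A=\frac{\delta}{1+\gamma}(Q-u^2).
\end{gathered}
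\end{equation}
The probability of going from $\ket e$ to $\ket g$ is $G=1-u^2-S-A$.

\subsection{Measure of entanglement}
Entanglement is measured by the concurrence $C$ \cite{Wootters}. It vanishes exactly when the partial transpose is positive semidefinite \cite{PPT}. We need three further known facts.

First, the X part of a state gives a lower bound on its concurrence \cite{HA}. Since $s-a=2\,{\rm Re}\bra{e_1g_2}\rho\ket{g_1e_2}$, every state satisfies
\begin{equation}\label{f}
C\ge f:=a-s-2\sqrt{eg}.
\end{equation}
Second, a state with eigenvalues $l_1\ge l_2\ge l_3\ge l_4$ satisfies \cite{VAD}
\begin{equation}\label{spec}
C\le\max\{0,\;l_1-l_3-2\sqrt{l_2l_4}\}.
\end{equation}
The third fact is a form of Verstraete's witness formula for the concurrence \cite{Vthesis}. We include its proof because it supplies the first part of our gate.

\begin{lemma}\label{align}
Every entangled state is local unitarily equivalent to a state with $f=C$ and $e\le g$. We call such a state aligned.
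\end{lemma}
\begin{proof}
For $\rho$ of full rank there are $F_1,F_2\in SL(2,\mathbb C)$ such that $(F_1\otimes F_2)\rho(F_1\otimes F_2)^\dagger$ is Bell diagonal, with its largest weight on $\ket a$. The concurrence of $\rho$ equals that weight minus the other three \cite{VDD}. With the swap $V=I-2\pr a$ and $Z=F_1^\dagger F_2$, this reads $C=-\tr[(Z\otimes Z^\dagger)V\rho]$.

Take the singular value decomposition $Z=U_1\,{\rm diag}(\lambda^{1/2},\lambda^{-1/2})\,U_2^\dagger$. In terms of the populations of $(U_1\otimes U_2)^\dagger\rho(U_1\otimes U_2)$ we get $C=a-s-\lambda e-g/\lambda\le f$. Hence $f=C$ by (\ref{f}). Singular states follow by continuity and compactness of the unitary group. Finally, $\sigma_x\otimes\sigma_x$ exchanges $e$ and $g$ and preserves $a$ and $s$.
\end{proof}

\section{ESD and its control by a single local gate}
At the switching time, which we take as $t=0$, the state $\rho$ is replaced by $U\rho U^\dagger$ with $U=U_1\otimes U_2$. We say that $\rho$ \emph{can be saved} if some such $U$ makes $\Lambda_t(U\rho U^\dagger)$ entangled at every $t\ge0$. Dark periods are thus excluded, even when a revival follows. We want to find
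\[
c_1(\gamma,\Omega)=\sup\{C(\rho):\rho\text{ cannot be saved}\}.
\]
We define $c_\infty(\gamma)$ in the same way, but allow any piecewise continuous two qubit Hamiltonian $H(t)$ in (\ref{ME}) and any sequence of instantaneous two qubit gates. Clearly $c_\infty\le c_1$. Put $c_0=(3\sqrt5-5)/4\approx0.427$ and
\begin{equation}\label{cstar}
c_*(\gamma)=1-\max_{0<u\le1}\frac{6\,[(1+\gamma)u^{1-\gamma}-\gamma]}{(2+4\gamma)u^{1-\gamma}+2u^{1+\gamma}+(\gamma^{-1}-3\gamma)u^2}.
\end{equation}

\begin{theorem}
Let $\Omega$ be any real number.
\begin{enumerate}
\item[(a)] For $3/4\le\gamma<1$, $c_1(\gamma,\Omega)=c_*(\gamma)$. Every state with $C>c_*$ can be saved, and no Werner state with $C\le c_*$ can. The bound $c_1\le c_*$ holds for all $1/2\le\gamma<1$.
\item[(b)] For all $\gamma$, $c_1(\gamma,\Omega)\le\min\{\delta^2/(1+\gamma)^2,\,c_0\}$. For independent atoms, $c_1(0,0)=c_0$.
\item[(c)] There is an absolute constant $\kappa_0>0$ such that $c_\infty(\gamma)\ge\kappa_0\delta^2$ for all $\gamma$. As $\delta\to0$, both $c_\infty$ and $c_1$ equal $\delta^2/6+O(\delta^3)$.
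\end{enumerate}
\end{theorem}

The upper bounds are proved in sections \ref{s:crit} and \ref{s:arb}, and the lower bounds in sections \ref{s:wer} to \ref{s:ctrl}.

\subsection{Conditions for the absence of ESD}\label{s:crit}
Assume $e(0)\le g(0)$. Put $D=a-s$, $n=a+s$ and $\mu=\sqrt{e/g}$, with $\mu=0$ if $e=0$. By (\ref{pop}), $\mu$ either vanishes identically or decreases strictly to zero. For $\gamma>0$, let $t_*$ be the first time at which $\mu\le\gamma$, and define
\begin{equation}\label{w}
w=D-\frac e\gamma-\gamma g=f-\frac{g(\mu-\gamma)^2}{\gamma}.
\end{equation}

\begin{lemma}\label{crit}
Each of the following conditions implies $f(t)>0$ for all $t\ge0$, and hence excludes ESD:
\begin{enumerate}
\item[(i)] $\gamma>0$ and $f(t_*)>0$;
\item[(ii)] $\gamma>0$ and $w(t)>0$ at one time $t\ge0$;
\item[(iii)] $D(0)>2\sqrt{e(0)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equation (\ref{pop}) gives $\dot D=-D+\gamma(n-2e)$ and $\dot g=n-\gamma D$. It follows that
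\begin{align}
\dot f&=-(1-\gamma\mu)f+(\gamma-\mu)n,\label{fdot}\\
\dot w&=(1-\gamma^2)\big[-w+g(\mu^2-\gamma^2)/\gamma\big].\label{wdot}
\end{align}
After multiplication by a positive integrating factor, $f$ has its minimum at $t_*$. This proves (i). In the same way, $\exp[(1-\gamma^2)t]\,w$ has its maximum at $t_*$. So (ii) gives $f(t_*)\ge w(t_*)>0$.

For (iii), as long as $D>2\sqrt e$ we have $n\ge D>2e$. Then $D/u$ does not decrease, while $\sqrt e/u$ is constant. Hence $D>2\sqrt e\ge2\sqrt{eg}$ at all times.
\end{proof}

Condition (ii) is linear in the initial state. By (\ref{sol}),
\begin{equation}\label{lin}
\begin{gathered}
w(t)=\alpha\,a(0)-\beta\,s(0)-\eta\,e(0)-\gamma,\\
\alpha=(1+\gamma)Q,\quad \beta=\delta P,\quad \eta=(1+\gamma)P-\delta Q+(\gamma^{-1}-3\gamma)u^2 .
\end{gathered}
\end{equation}
A Werner state of concurrence $c<1$ has the form
\begin{equation}\label{werner}
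\rho_c^M=b\,(I+p\pr M),\qquad b=\frac{1-c}6,\quad p=\frac{2+4c}{1-c},
\end{equation}
where $\ket M$ is maximally entangled. For $M=a$, equation (\ref{lin}) gives $w(t)=\alpha-\gamma-N(1-c)/6$. Here $N=3\alpha+\beta+\eta$ is the denominator in (\ref{cstar}), which is positive because $P,Q\ge u^2$. Thus $w$ is positive at some time exactly when $c>c_*$.

Let $0<\gamma<1$. Lemma \ref{crit} applied at $c=0$ shows that $c_*\ge0$, and the choice $u=1$ shows that
\begin{equation}\label{upper}
c_*\le\frac{\delta^2}{1+4\gamma+\gamma^2}.
\end{equation}
For the critical state $\rho^a_{c_*}$ we have $w\le0$, with equality at some time $\tau$. By (\ref{wdot}) this time is $t_*>0$. Therefore
\begin{equation}\label{critical}
f(\tau)=0,\qquad e(\tau)=\gamma^2g(\tau),\qquad \dot w(\tau)=0 .
\end{equation}
These relations give two estimates, where $\alpha$ and $\eta$ are taken at time $\tau$:
\begin{equation}\label{two}
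\eta\ge\delta\alpha,\qquad \frac{c_*}{1-c_*}\ge\frac{\delta^2}{12}.
\end{equation}

For the first, the semigroup property gives
\[
0=\dot w(\tau)=\alpha\dot a(0)-\beta\dot s(0)-\eta\dot e(0)=b(2\eta-p\delta\alpha),
\]
and $p\ge2$. For the second, (\ref{fdot}) shows that on $[0,\tau]$ we have $f\ge0$ and $-\dot f\ge(\mu-\gamma)n$. There $n\ge D\ge2\mu g$ and $\dot g\le n$, so $-\dot\mu=\mu+\mu\dot g/(2g)\le n/g\le n/b$. Hence $c_*=f(0)\ge b\int_\gamma^1(\mu-\gamma)\,d\mu=b\delta^2/2$.

\subsection{Arbitrary states}\label{s:arb}
We first align the state by lemma \ref{align}, and put $k=(1-\mu)/(1+\mu)$. Normalization gives
\begin{equation}\label{norm}
C=2a-1+k(g-e),\qquad g(1+\mu)^2\le1-C .
\end{equation}
If $\mu\le\gamma$, the aligned state has no ESD by lemma \ref{crit}(i), however small $C>0$ is. If $\mu>\gamma>0$, equations (\ref{w}) and (\ref{norm}) show that $w(0)>0$, and so there is no ESD, whenever
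\begin{equation}\label{direct}
\frac C{1-C}>\frac1\gamma\Big(\frac{\mu-\gamma}{1+\mu}\Big)^2=\frac{[\delta-(1+\gamma)k]^2}{4\gamma}.
\end{equation}
The right side is at most $\delta^2/(4\gamma)$. This proves $c_1\le\delta^2/(1+\gamma)^2$.

When $e$ and $g$ are close, it can be better to rotate both atoms away from the aligned position.

\begin{lemma}\label{tilt}
Let $W=\alpha a-\beta s-\eta e-\omega$, with constants $\alpha,\beta,\eta>0$, vanish on $\rho_c^a$. Put $N=3\alpha+\beta+\eta$ and $k_0=\sqrt3\,\eta/N$. If an aligned state has $C>c$ and $k\le k_0$, then a local gate takes it to a state with $W>0$ and $e\le g$.
\end{lemma}
\begin{proof}
Rotate both atoms about $z$ by $\phi\in\{0,2\pi/3,4\pi/3\}$, and then about $y$ by the angle $\vartheta=\arccos(1/\sqrt3)$. The population $a$ is unchanged. Averaging over $\phi$ removes the coherences within the triplet. The averaged populations are therefore given by the spin one rotation formulas
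\[
\bar s=s\cos^2\vartheta+\tfrac12(e+g)\sin^2\vartheta=\frac{1-a}3,\qquad \bar g-\bar e=\frac{g-e}{\sqrt3}.
\]
Using (\ref{norm}), the average of $W$ is
\[
\overline W=\frac N6\big[2a-1-c+k_0(g-e)\big]\ge\frac N6(C-c)>0 .
\]
So one of the three gates gives $W>0$. If it leaves $e>g$, we follow it by $\sigma_x\otimes\sigma_x$, which increases $W$.
\end{proof}

Now let $1/2\le\gamma<1$ and $C>c_*$, and take $W=w(\tau)$ from (\ref{lin}). If $k\le k_0$, the state is saved by lemmas \ref{tilt} and \ref{crit}(ii). Suppose that $k>k_0$. From (\ref{two}) and $\beta/\alpha\le\delta/(1+\gamma)\le1/3$ we get
\[
(1+\gamma)k_0\ge\frac32\cdot\frac{\sqrt3\,\delta}{3+1/3+1/2}>\frac{2\delta}3 .
\]
Then either $\mu\le\gamma$, or the right side of (\ref{direct}) is below $\delta^2/18$. The left side exceeds $\delta^2/12$ by (\ref{two}). In both cases the aligned state has no ESD. This proves $c_1\le c_*$.

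Next let $\gamma$ be arbitrary and $C>c_0$. Take $W=\nu D-e-\nu^2$ with $\nu=(\sqrt5-1)/4$. It vanishes on $\rho^a_{c_0}$ and has $k_0=\sqrt{3/5}$. If $k\le k_0$, lemma \ref{tilt} gives a state with $D>\nu+e/\nu\ge2\sqrt e$. If $k>k_0$, then $\mu<0.13<2C$, and the aligned state itself has
\[
D^2=(C+2\sqrt{eg})^2>4\mu\sqrt{eg}=4e .
\]
Lemma \ref{crit}(iii) applies in both cases, so $c_1\le c_0$.

All the rotations above act at the same instant, and their product is a single local gate.

\subsection{Werner states in a common vacuum}\label{s:wer}
Let $3/4\le\gamma<1$. A local gate only changes $\ket M$ in (\ref{werner}). To complete part (a), we show that $\Lambda_\tau(\rho_c^M)$ is separable for all $M$, all $\Omega$ and all $c\le c_*$. We apply a local filter, which does not affect separability, and then use the spectral bound (\ref{spec}).

\paragraph{The identity part}
The operator $\Lambda_t(I)$ is diagonal in the Dicke basis. Its populations start from $1$ and satisfy
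\begin{align*}
\tfrac{d}{dt}(s-e)&=-(1+\gamma)(s-e)+2e,\\
\tfrac{d}{dt}(a-s)&=-\delta(a-s)+2\gamma(s-e),\\
\tfrac{d}{dt}(sa-eg)&=-2(sa-eg)+2\gamma e(a-s),\\
\tfrac{d}{dt}(eg-s^2)&=-2(eg-s^2)+2\gamma s(s-e)+\delta e(a-s).
\end{align*}
Hence $e\le s\le a\le1$ and $s^2\le eg\le sa$.

From here on $u,P,Q,S,A,G$ are taken at time $\tau$. Write $\Lambda_\tau(I)={\rm diag}(u^2,m,a_I,g_I)$ and $\ell=u^2/m$. Let $\tilde\Lambda$ be $\Lambda_\tau$ followed by conjugation with the local filter ${\rm diag}(\ell^{-1/4},\ell^{1/4})^{\otimes2}$. The inequalities above give
\begin{equation}\label{ident}
mI\le\tilde\Lambda(I)={\rm diag}(m,m,a_I,\ell g_I)\le a_II .
\end{equation}

\paragraph{Bounds on the parameters}
Put $\epsilon=1-u^2$. Since $PQ=u^2$, we have $P+Q\le2-\epsilon$. For the critical state this gives $g(\tau)/b\ge3-P-Q\ge1+\epsilon$. By (\ref{critical}), $1-\epsilon\ge\gamma^2(1+\epsilon)$. Therefore
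\[
\epsilon\le0.28,\qquad 2\tau=-\ln(1-\epsilon)\le1.174\,\epsilon<1/3 .
\]
By (\ref{pop}), both $G$ and $1-m$ grow at a rate at most $2[1-\exp(-2t)]$. We obtain
\begin{equation}\label{bounds}
\begin{gathered}
1-Q,\;A\le\delta\tau\le0.15\epsilon,\qquad 1-P,\;S\le\epsilon,\qquad 0.7\epsilon\le Q-P\le\epsilon,\\
G,\;1-m\le2\tau-\epsilon\le0.174\epsilon,\qquad 1-\epsilon\le\ell\le1-0.8\epsilon .
\end{gathered}
\end{equation}

\paragraph{The entangled part}
Let $M_e,M_s,M_a,M_g$ be the Dicke amplitudes of $\ket M$. Both of its Bloch vectors vanish, so
\begin{equation}\label{maxent}
|M_e|=|M_g|,\qquad M_eM_s^*=-M_sM_g^*,\qquad M_eM_a^*=M_aM_g^* .
\end{equation}
Put $x=|M_e|^2$, $y=|M_s|^2$ and $z=|M_a|^2$, so that $2x+y+z=1$. Let $X=\tilde\Lambda(\pr M)$. We claim that
\begin{equation}\label{claim}
\|X\|\le L,\qquad \tr X\ge L+\ell(1-Q),
\end{equation}
where $L=Q-\Delta$ and $\Delta=0.1\epsilon x+0.28(Q-P)y$.

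Define $(K_e,K_s,K_a,K_g)=(mx,Py,Qz,\ell x)$. The diagonal entries of $X$ are
\[
K_e,\quad K_s+xS,\quad K_a+xA,\quad K_g+\ell[xG+y(1-P)+z(1-Q)].
\]
Their sum is
\[
\tr X=Q+\ell(1-Q)+(1-\ell)\big[x(1+m-G-2Q)-y(Q-P)\big].
\]
By (\ref{bounds}), $1+m-G-2Q\ge-0.348\epsilon$ and $1-\ell\le0.28$. This proves the second inequality in (\ref{claim}).

In (\ref{ME}), the only coherences with a source term are $\rho_{sg}$ and $\rho_{ag}$. Their sources are $(1+\gamma)\rho_{es}$ and $-\delta\rho_{ea}$. Integrating and using (\ref{maxent}), we find $|X_{ij}|=\sqrt{K_iK_j}$ for $i\ne j$, except that $|X_{sg}|$ and $|X_{ag}|$ carry the extra factors
\[
F_\pm=\Big|1-\kappa\int_0^\tau\exp(-t\pm2i\Omega t)\,dt\Big|,\qquad \kappa=1\pm\gamma .
\]
These factors can be bounded uniformly in $\Omega$. Let $\xi$ be the minimum of $\tau$ and an exponential random variable of mean $1$. The mean of $\xi$ is $1-u$, and the integral is the mean of $\int_0^\xi\exp(\pm2i\Omega t)\,dt$. With $\theta=2|\Omega|\xi$,
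\[
\Big|1-\kappa\int_0^\xi\exp(\pm2i\Omega t)\,dt\Big|^2
=1-2\kappa\xi\frac{\sin\theta}\theta+\kappa^2\xi^2\frac{\sin^2(\theta/2)}{(\theta/2)^2}\le1+0.6\kappa\xi .
\]
Here we used $\kappa\xi<1/3$. For $\theta\le\pi$ the middle term is not positive. For $\theta>\pi$ we used $\sin\theta/\theta\ge-0.22$ and $0.44+4/(3\pi^2)<0.6$. Taking square roots and averaging gives $F_\pm\le1+0.3\kappa(1-u)$.

The Cauchy--Schwarz inequality gives
\[
(1-u)^2\le\int_0^\tau\exp[(\kappa-2)t]\,dt\int_0^\tau\exp(-\kappa t)\,dt .
\]
For the two values of $\kappa$, this reads $P(1+\gamma)^2(1-u)^2\le S(1-P)$ and $Q\delta^2(1-u)^2\le A(1-Q)$. So $|X_{sg}|$ exceeds $\sqrt{K_sK_g}$ by at most $0.3\sqrt{xS\cdot\ell y(1-P)}$, and $|X_{ag}|$ exceeds $\sqrt{K_aK_g}$ by at most $0.3\sqrt{xA\cdot\ell z(1-Q)}$. Absorbing these excesses in the diagonal, we get for every vector $v$
\[
\bra vX\ket v\le\Big(\sum_j\sqrt{K_j}\,|v_j|\Big)^2+\sum_jR_j|v_j|^2,
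\]
where $R_e=0$, $R_s=1.3xS$, $R_a=1.3xA$ and
\[
R_g=\ell[xG+1.3y(1-P)+1.3z(1-Q)]\le\ell\epsilon(0.174x+1.3y+0.195z).
\]

Put $d_j=L-R_j$. By the Cauchy--Schwarz inequality, $\|X\|\le L$ follows if all $d_j>0$ and $\sum_jK_j/d_j\le1$. The last condition is equivalent to
\begin{equation}\label{secular}
\sum_j\frac{K_jR_j}{d_j}\le L-\sum_jK_j .
\end{equation}
From (\ref{bounds}) we have $L\ge1-0.43\epsilon>0$, $Q\ge0.958$ and
\begin{align*}
d_s&\ge P+(Q-P)(1-0.28y-2x)\ge P,\\
d_a&\ge Q-0.28\epsilon\ge Q/1.1,\\
d_g&\ge1-0.43\epsilon-1.3\epsilon(1-0.8\epsilon)\ge(1-0.8\epsilon)^2/1.1\ge\ell^2/1.1 .
\end{align*}
The left side of (\ref{secular}) is therefore at most $\epsilon(0.2x^2+2.73xy+0.43xz)$.

Since $u^2\le m\le1$, we have $m+\ell\le2-\epsilon$. The right side of (\ref{secular}) is then
\begin{align*}
x(2Q-m-\ell)+y(Q-P)-\Delta&\ge\epsilon(0.6x+0.5y)(2x+y+z)\\
&\ge\epsilon(1.2x^2+1.6xy+0.5y^2+0.6xz).
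\end{align*}
The difference of the two sides is at least $\epsilon(x^2-1.13xy+0.5y^2)\ge0$. This proves (\ref{claim}).

\paragraph{Separability}
Take $c=c_*$ and let $l_1\ge\dots\ge l_4$ be the eigenvalues of $\tilde\Lambda(I)+pX$. Put $a_*=a_I+pQ$ and $g_*=g_I+p(1-Q)$. Equations (\ref{ident}) and (\ref{claim}) give
\[
l_1\le a_I+pL\le a_*,\qquad l_4\ge m,\qquad l_2+l_3+l_4\ge2m+\ell g_* .
\]
Using $l_2l_4\ge m(l_2+l_4-m)$ and the concavity of the square root,
\[
l_3+2\sqrt{l_2l_4}\ge m+2\sqrt{m(l_2+l_3+l_4-2m)}\ge m+2u\sqrt{g_*}=a_*\ge l_1 .
\]
The equality is the relation $f(\tau)=0$ of (\ref{critical}). By (\ref{spec}) the filtered state is separable, and so is $\Lambda_\tau(\rho^M_{c_*})$.

For $c<c_*$, the evolved state is a positive combination of this state and $\Lambda_\tau(I)$. The latter has a positive definite partial transpose, because $0\le a_I-m<2m\le2u\sqrt{g_I}$. So the state is separable throughout a time interval around $\tau$. Part (a) is proved.

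\subsection{Werner states of independent atoms}\label{s:ind}
Let $\gamma=\Omega=0$ and work in the rotating frame. We rescale the long time limit, as in \cite{HZ,FFK}, by filtering each atom with ${\rm diag}(\exp(t/2),1/\sqrt2)$. As $t\to\infty$, the filtered single atom evolution fixes $I$ and sends the Pauli matrices to
\[
(T_x,T_y,T_z)=(\sigma_x/\sqrt2,\;\sigma_y/\sqrt2,\;(I+\sigma_z)/2).
\]
The partial transpose of the filtered Werner state tends to $(I+qB)/4$. Here $q=(1+2c)/3$ and $B=\sum_{ij}O_{ij}T_i\otimes T_j$, with $O\in SO(3)$ determined by $M$.

Local rotations about $z$ reduce $O$ to a rotation about $y$ by an angle $\theta$. Put $\xi=(1+\cos\theta)/2$. Then $B\ket s=\xi\ket s$, and on the span of $\ket e,\ket g,\ket a$,
\[
B=\begin{pmatrix}2\xi-1&\xi-1&-\sin\theta\\ \xi-1&0&0\\-\sin\theta&0&-\xi\end{pmatrix}.
\]
Let $\varphi=(1+\sqrt5)/2$. The lower $2\times2$ block of $\varphi I+B$ is positive definite. Its Schur complement is
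\[
\varphi+2\xi-1-\frac{(1-\xi)^2}\varphi-\frac{4\xi(1-\xi)}{\varphi-\xi}\ge\xi\Big(2-\frac3\varphi\Big)\ge0,
\]
where we used $\varphi-1=1/\varphi$ and $(1-\xi)/(\varphi-\xi)\le1/\varphi$. Hence $B\ge-\varphi I$.

If $c<c_0$, then $q<1/\varphi$ and the limit is positive definite. The state thus becomes separable in finite time for every $M$. This completes part (b).

\subsection{Werner states under arbitrary Hamiltonian control}\label{s:ctrl}
Start from $\rho_c^a$ and suppose that some control keeps the state entangled on $[0,t]$. We take $c$ and $t$ below a small absolute constant. All constants in $O(\cdot)$ are absolute.

In the interaction picture of the control, the state moves with bounded speed. Its eigenvalues are therefore Lipschitz in time, with $l_1=(1+c)/2+O(t)$ and $l_{2,3,4}=(1-c)/6+O(t)$. Put $\zeta=2l_1-1$. By (\ref{spec}), entanglement requires
\begin{equation}\label{need}
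\zeta+(\sqrt{l_2}-\sqrt{l_4})^2>0 .
\end{equation}

\paragraph{The leading eigenvector}
Let $\ket M$ now be the eigenvector for $l_1$, and let $r$ be the length of its Bloch vectors. Write $\rho=\bar lI+(l_1-\bar l)\pr M+E$ with $\bar l=(1-l_1)/3$. Then $\tr E=0$, $E\ket M=0$ and $\|E\|=O(t)$.

The partial transpose of $\pr M$ has eigenvalues $(1\pm r)/2$ and $\pm\sqrt{1-r^2}/2$. Entanglement of $\rho$ therefore forces $r^2=O(c+t)$. Let $\ket\psi$ be the eigenvector for the negative eigenvalue. The partial transpose of $\pr\psi$ is $I/2-\pr\Phi$, where $\ket\Phi$ is the maximally entangled state with the Schmidt bases of $\ket M$. Since $\|M-\Phi\|=O(r)$, we have $\bra\Phi E\ket\Phi=O(tr^2)$.

The negative eigenvalue is separated from the others by a gap of order one. By perturbation theory, the lowest eigenvalue of the partial transpose of $\rho$ is
\[
-\frac\zeta2+\frac{l_1-\bar l}2\big(1-\sqrt{1-r^2}\big)+O(tr^2+t^2).
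\]
It must be negative, so
\begin{equation}\label{r}
r^2=O(\max\{\zeta,0\}+t^2).
\end{equation}

\paragraph{Motion of the eigenvalues}
The Hamiltonian does not enter the derivative of an eigenvalue. At almost every time there is a unit eigenvector $v$ for $l_j$ such that
\[
\dot l_j=\sum_J\big(\bra vJ\rho J^\dagger\ket v-l_j\bra vJ^\dagger J\ket v\big).
\]
Here $\sum_JJ^\dagger J={\rm diag}(2,1+\gamma,\delta,0)$ and $\sum_J[J,J^\dagger]={\rm diag}(-2,0,0,2)$.

Put $\chi=1-|M_a|^2$ and $h=|M_g|^2-|M_e|^2$. Since $|\Phi_e|=|\Phi_g|$, we have $|h|=O(r\sqrt\chi)$. Also
\[
\delta+\gamma\chi-h\le\sum_J\bra MJ^\dagger J\ket M\le\delta+2\chi,\qquad \sum_J|\bra MJ\ket M|^2\le r^2 .
\]
Inserting $l_4I\le\rho\le l_2I+(l_1-l_2)\pr M$ gives
\begin{equation}\label{ldot}
\begin{gathered}
\dot l_1\le(l_1+l_2)h-(l_1-l_2)(\delta+\gamma\chi-r^2),\\
\dot l_2\le2l_2+\delta+2\chi,\qquad \dot l_4\ge-2l_4 .
\end{gathered}
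\end{equation}

Suppose first that $\gamma<1/2$. Then $\dot\zeta\le-1/4$, and the left side of (\ref{need}) is at most $c-t/4+O(t^2)$. This is negative for suitable absolute constants $c,t>0$. So $c_\infty$ is bounded below by a positive constant in this range.

Now let $\gamma\ge1/2$. We use $l_1-l_2\ge1/3-O(t)$, and bound the term $O(r\sqrt\chi)$ by a small multiple of $\chi$ plus $O(r^2)$. This gives
\[
\dot\zeta\le-\tfrac23\delta-\tfrac14\chi+O(\delta t+r^2).
\]
By (\ref{r}) and Gronwall's inequality, $\max\{\zeta,0\}=O(c+t^3)$. With $Y=\int_0^t\chi\,dt'\le t$, integration gives
\begin{align*}
\zeta&\le c-\tfrac23\delta t-\tfrac14Y+O(ct+\delta t^2+t^3),\\
l_2-l_4&\le\tfrac23t+\delta t+2Y+O(t^2).
\end{align*}
Since $(\sqrt{l_2}+\sqrt{l_4})^2=2/3+O(c+t)$, the second line implies
\[
(\sqrt{l_2}-\sqrt{l_4})^2\le\tfrac23t^2+O(tY+ct^2+\delta t^2+t^3).
\]
For small $t$, the term $O(tY)$ is absorbed by $-Y/4$. Condition (\ref{need}) becomes
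\begin{equation}\label{final}
0<c-\tfrac23\delta t+\tfrac23t^2+O(ct+\delta t^2+t^3).
\end{equation}

If $t$ is a small fixed multiple of $\delta$, then (\ref{final}) fails for $c\le\kappa_0\delta^2$, with $\kappa_0$ small enough. For small $\delta$ we may take $t=\delta/2$, which gives $c_\infty\ge\delta^2/6-O(\delta^3)$. On the other hand, $c_\infty\le c_1\le c_*\le\delta^2/6+O(\delta^3)$ by (\ref{upper}). This proves part (c).

\subsection{Switching scheme and an example}
Table \ref{tab} collects the scheme of section \ref{s:arb}. For an X state, the alignment needs only $\sigma_x$ gates and one rotation about $z$, which fixes the phase of the dominant coherence.

\begin{table}[h]
\caption{\label{tab}Gate that avoids ESD for $1/2\le\gamma<1$. The quantities $\mu$ and $k$ refer to the aligned state, and $k_0$ to $W=w(\tau)$.}
\begin{center}
\begin{tabular}{c c c}
\hline\hline
Aligned state & Concurrence & Gate\\
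\hline
$\mu\le\gamma$ & $C>0$ & Lemma \ref{align}\\
$\mu>\gamma$, $k>k_0$ & $C>c_*$ & Lemma \ref{align}\\
$\mu>\gamma$, $k\le k_0$ & $C>c_*$ & Lemmas \ref{align} and \ref{tilt}\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Reference \cite{NS} uses the separation $\lambda/6$, for which $\gamma=0.79$ and $\Omega=1.12$. The maximum in (\ref{cstar}) then lies at $\tau=-\ln u\approx0.114$, and $c_*\approx0.0076$. For any initial state, every time at which the concurrence exceeds $c_*$ is an admissible switching time.

As an example, take the Werner states built on $(\ket e\pm\ket g)/\sqrt2$ with Bell weight $q=0.5477$. They lose their entanglement at $t=0.613$, and the window reported in \cite{NS} for Pauli gates closes at $t=0.33$. Before the death time, their concurrence is
\[
C(t)=qu-\frac{1-q}4(P+Q)-\frac{1+q}4(S+A).
\]
This gives $C(0.57)\approx0.0088>c_*$, so these states can still be saved at $t=0.57$.

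\section{Conclusions}
We have found how much concurrence guarantees that one local gate avoids ESD, for all states of two atoms in a common vacuum. For $|\Gamma_{12}|\ge3\Gamma/4$ the threshold is given exactly by (\ref{cstar}), whatever the dipole coupling. For independent atoms it is $(3\sqrt5-5)/4$, so the value known for the singlet Werner state is also the threshold over all states and all local gates.

For the remaining parameters, our bounds fix the threshold only up to a constant factor, and its exact value is left open. The bounds do show that every entangled state can be saved if and only if $|\Gamma_{12}|=\Gamma$. Near this limit, repeated switching and nonlocal driving do not improve the worst case threshold of a single local gate at leading order.

\end{document}
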